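\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Cm}{C_{\min}}
\newcommand{\cP}{\mathcal{P}}

\title{Truthful Equilibria in Large Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hylland--Zeckhauser equilibrium assigns items fairly and efficiently without money, but agents can manipulate it. Zhou proved that no mechanism is truthful, envy-free and Pareto-efficient. This conflict is often expected to fade in large markets. We show that it does not. With three items and arbitrarily many agents, every mechanism violates one of the three properties by an absolute constant.

Our main result is that a public random coin removes the conflict, however many different items there are. For every outcome of the coin, our mechanism is exactly truthful and matches every agent. If each item has at least $B(\eps)=O(\eps^{-4}\log(1/\eps))$ copies, then for every profile of preferences, with probability $1-\eps$, the allocation is $\eps$-envy-free and $\eps$-Pareto-efficient. In any market with $n$ agents and $m$ items, with the same probability, it satisfies the equilibrium conditions up to $\eps$ for all but $O_\eps(m\log(2n/m))$ agents. This bound is optimal up to the logarithm. We use no prior and no regularity assumption.
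\end{abstract}

\section{Introduction}

In a matching market without money, $n$ agents must each receive one of $m$ items, and item $j$ is available in $C_j$ copies. Seats in schools are the standard example. Agents have cardinal values for the items, and the outcome gives each agent a lottery. Hylland and Zeckhauser \cite{HZ} proposed to give every agent a unit budget, and to let her buy probability shares at market clearing prices. Their solution is envy-free and Pareto-efficient.

Alaei, Jalaly and Tardos \cite{AJT} showed how to compute this equilibrium when $n$ or $m$ is fixed, and its complexity in general is now well understood. Any such algorithm, however, runs on the values that agents report. Zhou \cite{Z} proved that no mechanism is truthful, symmetric and Pareto-efficient. The usual reply, which goes back to \cite{HZ}, is that an agent in a large market hardly affects prices and so has little reason to lie. This paper determines in what sense the reply is correct.

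\paragraph{Why Size Alone Is Not Enough.}
A matching market can have several isolated equilibria, and they appear and disappear as preferences change. At the profiles where this happens, one agent can move the prices by a constant, however large the market is. The large-market guarantees that we know of avoid these profiles, by a regularity assumption or by drawing agents from a distribution, and they let $n$ grow with $m$ fixed. This leaves two questions. Can a mechanism have all three properties approximately at \emph{every} profile of a large market? And how large must the market be? A school district may have as many schools as there are seats in a school, so a limit with $m$ fixed says little about it.

\paragraph{Our Results.}
The answer to the first question is no. Theorem~\ref{thm:neg} gives a constant $\eps_0>0$ with the following property. In a market with three items and arbitrarily many agents, every $\eps_0$-envy-free and $\eps_0$-Pareto-efficient mechanism lets some agent gain more than $1/100$ by lying. The theorem covers randomized mechanisms, judged by their expected allocation.

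The answer changes if the mechanism may first toss a public coin, and the lotteries it then offers are judged given the coin. Our main result, Theorem~\ref{thm:main}, is such a mechanism. For every outcome of the coin it is exactly truthful, matches everyone, and gives each agent at least her value for the uniform lottery. At every profile, with probability $1-\eps$, it has two further properties.
\begin{itemize}
\item It outputs prices at which all but $O(\eps^{-3}m\log(n/(\eps m)))$ agents get a nearly affordable and nearly optimal lottery. Thus it implements an approximate equilibrium for almost all agents whenever $n/m\to\infty$.
\item If every item has a sufficiently large constant number of copies, the allocation is $\eps$-envy-free for \emph{all} agents and $\eps$-Pareto-efficient. The constant depends only on $\eps$.
\end{itemize}
The coin only selects among approximate equilibria. In random serial dictatorship, by contrast, the outcome is far from envy-free once the coin is known.

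By Theorem~\ref{thm:neg}, the success probability cannot be $1$, and efficiency cannot be kept after averaging over the coin. Appendix~\ref{app:lb} shows that $\Omega(m)$ exceptional agents are sometimes unavoidable. We leave open whether the logarithm is needed, and whether constant capacities suffice to have no exceptional agent at all.

\paragraph{Related Work.}
Approximate equilibria are PPAD-complete to compute \cite{VY,CCPY}, even with three utility values \cite{PSTV}, and exact ones are FIXP-complete \cite{LTY}. Garg, Tao and V\'egh \cite{GTV} approximate equilibria by grid search when $m$ or $n$ is fixed. Our mechanism also searches a list of prices, which has polynomial length for fixed $m$ and $\eps$.

Roberts and Postlewaite \cite{RP} showed that gains from manipulation vanish in large exchange economies, under a continuity assumption. He, Miralles, Pycia and Yan \cite{HMPY} prove asymptotic incentive compatibility for regular matching markets. Azevedo and Budish \cite{AB} study approximate incentives against opponents drawn independently from a distribution. The closest earlier result is Hashimoto's \cite{H}. His generalized random priority mechanism is exactly incentive compatible, and approximates market outcomes in the limit for a fixed set of items and randomly drawn agents. For exchange economies, C\'ordoba and Hammond \cite{CH} and Kovalenkov \cite{K} also compute an agent's prices from the reports of others, and relax exact incentives or exact feasibility. Our guarantee is finite, holds profile by profile, and needs a capacity that does not grow with $m$.

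We use the partial allocation mechanism of Cole, Gkatzelis and Goel \cite{CGG}. Abebe, Cole, Gkatzelis and Hartline \cite{ACGH} brought it to matching markets, with the uniform lottery as outside option, and obtained a $2^{O(\sqrt{\log n})}$-approximation of the Nash bargaining solution. We run it inside a common budget set, where its loss becomes negligible. Our price selection uses exponential shifts, as in \cite{MPX}, and a stability test in the spirit of \cite{DL}. The last step is a form of the pairwise exchange of Shende and Purohit \cite{SP}.

The negative result builds on a discontinuity found by Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya \cite{BMSY}: no efficient and envy-free rule for dividing bads is continuous. It also uses the idea that envy-freeness and efficiency force equal incomes when types are dense \cite{V,TV}. We make both robust to approximation, and show that the jump can be forced on the agent who causes it.

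\section{Preliminaries}

\paragraph{The Matching Problem.}
There is a set $N$ of $n$ agents, and there are $m\ge2$ items with positive integer capacities $C=(C_j)$ that sum to $n$. Let $\Cm=\min_jC_j$. Let $\Delta$ be the set of lotteries over items, and let $c=C/n$ be the \emph{uniform lottery}. We write $|z|$ for the sum of the entries of a nonnegative vector $z$. Agent $i$ has values $v_i\in[0,1]^m$, and her utility for a lottery $y$ is $v_i\cdot y$. An \emph{allocation} consists of lotteries $x_i\in\Delta$ with $\sum_ix_i=C$. By the Birkhoff--von Neumann theorem, it can be realized as a random matching.

An allocation is \emph{$\eps$-envy-free} if $v_i\cdot x_k\le v_i\cdot x_i+\eps$ for all $i,k$. It is \emph{$\eps$-Pareto-efficient} if no allocation raises the utility of every agent by more than $\eps$.

A \emph{mechanism} maps each profile of reports to an allocation. It is \emph{$\eps$-truthful} if no agent can ever gain more than $\eps$ by misreporting, and \emph{truthful} if this holds with $\eps=0$. A \emph{public-coin mechanism} is a probability distribution over mechanisms.

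\paragraph{Market Equilibrium.}
For prices $p\in\R^m_{\ge0}$, let $B_p=\{y\in\Delta:p\cdot y\le1\}$ and $\OPT_i(p)=\max_{y\in B_p}v_i\cdot y$.

\begin{theorem}[\cite{HZ}]\label{thm:hz}
For every profile there are prices $p^*$ and an allocation $x^*$ such that $x_i^*\in B_{p^*}$ and $v_i\cdot x^*_i=\OPT_i(p^*)$ for all $i$.
\end{theorem}

Multiplying $p-\mathbf 1$ by a positive number does not change $B_p$, so approximate equilibria require a normalization \cite{VY,CCPY}. We call $p$ \emph{admissible} if $\min_jp_j=0$ and $p\cdot c\le1$. At admissible prices, agent $i$ is \emph{$\eps$-served} if
\[
p\cdot x_i\le1+\eps\qquad\text{and}\qquad v_i\cdot x_i\ge(1-\eps)\OPT_i(p).
\]

\paragraph{The Partial Allocation Technique.}
We need a version of the mechanism of \cite{CGG} with a convex penalty in place of hard capacities. Let $K\subset\R^m$ be compact and convex, with $0\in K$. Let $R:\R^m\to\R^d$ be linear and nonnegative on $K$. Let $\Psi:\R^d\to[0,\infty]$ be convex, continuous, nondecreasing, finite near $0$, and differentiable where it is finite. Each agent has a linear function $h_i$ with $\max_Kh_i=1$. For a set $S$ of agents, define
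\[
Z(S)=\max\Big\{e^{-\Psi(\sum_{i\in S}R(z_i))}\prod_{i\in S}h_i(z_i)\ :\ z_i\in K,\ h_i(z_i)\ge0\Big\}>0 .
\]
Fix a maximizer $(z_i)$ that depends only on the reports in $S$, and put
\[
U=\sum_{i\in S}R(z_i),\qquad \pi=\nabla\Psi(U),\qquad \kappa(z)=\pi\cdot R(z),\qquad f_i=\frac{Z(S)}{h_i(z_i)\,Z(S-i)} .
\]
Agent $i$ receives $f_iz_i$. One can think of $\kappa(z)\ge0$ as a congestion charge on $z$.

\begin{lemma}\label{lem:pa}
The following hold for every $i\in S$.
\begin{enumerate}[a.]
\item $e^{-\kappa(z_i)}\le f_i\le e^{\Psi(U-R(z_i))-\Psi(U)}\le1$.
\item If $z\in K$ and $h_i(z)\ge0$, then $h_i(f_iz_i)\ge e^{-\kappa(z)}h_i(z)$ and $\kappa(z_i)\le1-h_i(z)+\kappa(z)$.
\item Suppose $i$ is replaced by an agent with any report, who receives $f'z'$. Then $h_i(f'z')\le h_i(f_iz_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By first-order optimality and concavity, each $z_l$ maximizes $\ln h_l-\kappa$ on $K$. Take any bundles $(z'_l)_{l\in S-i}$ of positive value, with total usage $U'$. Convexity gives $\Psi(U')\ge\Psi(U)+\pi\cdot(U'-U)$, so
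\[
\sum_{l\ne i}\ln h_l(z_l')-\Psi(U')\le\sum_{l\ne i}\big(\ln h_l(z_l)-\kappa(z_l)\big)+\pi\cdot U-\Psi(U)=\ln\frac{Z(S)}{h_i(z_i)}+\kappa(z_i).
\]
This is the lower bound in (a). The upper bound follows by using $(z_l)_{l\ne i}$ as a candidate for $Z(S-i)$.

For (b), we have $f_ih_i(z_i)\ge e^{-\kappa(z_i)}h_i(z_i)\ge e^{-\kappa(z)}h_i(z)$. The derivative of $\ln h_i-\kappa$ at $z_i$ in the direction $z-z_i$ is nonpositive. Hence $\kappa(z_i)\le1-h_i(z)/h_i(z_i)+\kappa(z)$, and $h_i(z_i)\le1$.

For (c), we may assume $h_i(z')>0$. Then $h_i(f'z')Z(S-i)$ is the objective value of a candidate solution for $Z(S)$. So $h_i(f'z')\le Z(S)/Z(S-i)=h_i(f_iz_i)$.
\end{proof}

\section{Implementing Market Equilibrium with a Public Coin}

In this section we prove the following theorem.

\begin{theorem}\label{thm:main}
For every market and every $\eps\in(0,\frac12]$ there are a number $E=O\big(\eps^{-3}m\log\frac{n}{\eps m}\big)$ and a public-coin mechanism, which also outputs admissible prices, with the following properties.
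\begin{enumerate}[1.]
\item For every outcome of the coin, the mechanism is truthful, and $v_i\cdot x_i\ge v_i\cdot c$ for all $i$.
\item For every profile, the following hold together with probability at least $1-\eps$.
\begin{enumerate}[a.]
\item All but $E$ agents are $\eps$-served. If $\Cm\ge E$, all agents are.
\item If $\Cm\ge B(\eps)$, the allocation is $\eps$-envy-free and $\eps$-Pareto-efficient. Here $B(\eps)=O(\eps^{-4}\log\frac1\eps)$ depends only on $\eps$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\textbf{General Outline and Techniques.}
We first build a list of price vectors, independent of the reports, that always contains one that nearly clears the market. The logarithm of its length is nearly linear in $m$. We score each vector in a way that one agent can change by at most one. The coin perturbs the scores, so that the best vector usually has a lead that no two agents can overturn.

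The selected prices clear the market only in aggregate, and some items may be heavily overdemanded. We correct this by running partial allocation inside the budget set. Its total loss is proportional to the score. Finally, agents trade in pairs, which restores exact feasibility without affecting incentives.

Throughout, $\gamma=\eps/11$. An agent with constant values is indifferent among all lotteries. We replace such a report by a fixed nonconstant one, and so assume that every $v_i$ is nonconstant.

\subsection{A Short List of Prices}

\textbf{Menus.}
Let $w_i=v_i-(v_i\cdot c)\mathbf 1$, so that $w_i\cdot y$ is the gain of $i$ from $y$ over the uniform lottery. Let $Q=\{y\in\Delta:y\le2c\}$. For admissible $p$, define
\[
M_p=(1-\gamma)B_p+\gamma Q,\qquad K_p=\{ty:y\in M_p,\ 0\le t\le1\}.
\]
Then $c\in M_p$, and $p\cdot y\le1+\gamma$ for all $y\in M_p$.

The set $Q$ guarantees every agent some gain. Since $w_i\cdot c=0$, we can put
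\[
A_i=\sum_jc_j\max(w_{ij},0)=\sum_jc_j\max(-w_{ij},0)>0 .
\]
Let $c^+$ be the restriction of $c$ to the items with $w_{ij}>0$. The lottery $c^++(1-|c^+|)c$ lies in $Q$ and has gain $A_i$. So $G_i=\max_{y\in M_p}w_i\cdot y$ satisfies $\gamma A_i\le G_i\le1$. We set $h_i(z)=w_i\cdot z/G_i$. Note that $h_i(c)=0$, and $h_i(z)\le|z|$ on $K_p$.

\textbf{Scores.}
We track $m+1$ resources. Resource $0$ is unspent money, and the others are the items. Their usage, limits and scales are
\[
R(z)=\big((1+\gamma)|z|-p\cdot z,\ z\big),\qquad b=\big(n-p\cdot C+3\gamma n,\ (1+\gamma)C\big),\qquad D=(n,\ C).
\]
The map $R$ is nonnegative on $K_p$, and $0<b\le(1+3\gamma)D$. The limit on unspent money will ensure that expensive items are sold. The \emph{score} of $p$ on a set $S$ of agents is
\[
\varphi_p(S)=\min\Big\{\sum_{i\in S}\big(1-h_i(z_i)\big)\ :\ z_i\in K_p,\ h_i(z_i)\ge0,\ \sum_{i\in S}R(z_i)\le b\Big\}.
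\]
An agent can be dropped from a solution, or added with $z_i=0$. Therefore
\begin{equation}\label{eq:sens}
0\le\varphi_p(S)-\varphi_p(S-i)\le1 .
\end{equation}

\begin{lemma}\label{lem:list}
There is a set $\cP$ of admissible price vectors, depending only on $C$ and $\gamma$, with $\ln|\cP|=O\big(m\log\frac n{\gamma m}\big)$, such that for every profile some $p\in\cP$ has $\varphi_p(N)\le3m$.
\end{lemma}

\begin{proof}
Let $\delta=\gamma m/n\le\gamma$ and $\eta=\delta^2$. For each $k\in\mathbb Z^m$ with $\|k\|_1\le3m/\eta$, put
\[
q'_j=\frac{\eta k_j}{mc_j},\qquad\rho=\delta-\min_jq'_j,\qquad p_j=1+\frac{q'_j-\delta}{\rho}.
\]
Include $p$ in $\cP$ if $\rho>0$ and $p$ is admissible. Include the zero vector as well. There are at most $(8e/\eta)^m$ vectors $k$, which gives the bound on $|\cP|$.

Let $(p^*,x^*)$ be an equilibrium from Theorem~\ref{thm:hz}, and let $q=p^*-\mathbf 1$. Then $x_i^*$ is optimal in $\{y\in\Delta:q\cdot y\le0\}$. Averaging over agents gives $q\cdot c\le0$, so $G_i^*=w_i\cdot x_i^*$ is nonnegative. Let $y_i^Q$ be the best lottery of $i$ in $Q$, and let $\hat z_i=(1-\gamma)x_i^*+\gamma y_i^Q$. Then $\sum_i\hat z_i\le(1+\gamma)C$. If $q=0$, these bundles show that the zero price vector has score $0$.

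Otherwise $q$ has a negative entry. Let $c^-$ be the restriction of $c$ to the items with $q_j<0$, and rescale $q$ so that $q\cdot c^-=-1$. Then $\sum_jc_j|q_j|\le2$, so we may take $k_j=\lceil mc_jq_j/\eta\rceil$. This gives $q'\ge q$ and $(q'-q)\cdot c\le\eta$. In particular $q'\cdot c^-\le-1+\eta$, so $\rho\ge1$. Also $q'\cdot c\le\eta\le\delta$. Hence $p\in\cP$, and $B_p=\{y\in\Delta:q'\cdot y\le\delta\}$.

Let $e_i=(q'-q)\cdot x_i^*\ge0$. We have $\sum_ie_i\le\eta n$ and $q'\cdot x_i^*\le e_i$, and hence $p\cdot x_i^*-1\le e_i$. Call $i$ \emph{kept} if $e_i\le\delta$. A kept agent has $x_i^*\in B_p$, and at most $\delta n$ agents are not kept. Give $\hat z_i$ to the kept agents and $0$ to the rest. This respects the limits on items. The unspent money is at most
\[
\sum_{i\text{ kept}}(2\gamma+1-p\cdot x_i^*)\le2\gamma n+n-p\cdot C+\sum_{i\text{ not kept}}(p\cdot x_i^*-1)\le b_0 .
\]

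It remains to bound the loss of a kept agent. If $y\in B_p$, then $q\cdot(y+\delta c^-)\le0$. So this vector, scaled to be a lottery, is affordable in the equilibrium. It follows that
\[
w_i\cdot y\le(1+\delta)G_i^*-\delta\,w_i\cdot c^-\le G_i^*+\delta(G_i^*+A_i).
\]
Since $G_i\ge(1-\gamma)G_i^*+\gamma A_i$, we get
\[
1-h_i(\hat z_i)\le\frac{(1-\gamma)\delta(G_i^*+A_i)}{G_i}\le\frac{2\delta}\gamma .
\]
The score is therefore at most $\delta n+2\delta n/\gamma\le3m$.
\end{proof}

\subsection{Selecting the Prices}

The coin consists of independent exponential variables $(\xi_p)_{p\in\cP}$ with mean $4/\gamma$. Call it \emph{bounded} if every $\xi_p$ is at most $\frac4\gamma\ln\frac{|\cP|}\gamma$. Put
\[
W=3m+\frac4\gamma\ln\frac{|\cP|}{\gamma},\qquad E=\frac{3W}{\gamma^2}.
\]
This $E$ has the order claimed in Theorem~\ref{thm:main}. The \emph{lead} of $p$ on $S$ is
\[
\min_{p'\ne p}\big(\varphi_{p'}(S)-\xi_{p'}\big)-\big(\varphi_p(S)-\xi_p\big).
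\]
At most one vector has a positive lead on $S$. By \eqref{eq:sens}, removing one agent changes any lead by at most $1$.

\begin{lemma}\label{lem:coin}
If the coin is bounded and $p$ has a positive lead on $N$, then $\varphi_p(S)\le W$ for all $S\subseteq N$. For every profile, with probability at least $1-2\gamma$, the coin is bounded and some $p$ has lead greater than $4$ on $N$.
\end{lemma}

\begin{proof}
Comparing $p$ with the vector from Lemma~\ref{lem:list} gives $\varphi_p(S)\le\varphi_p(N)\le3m+\xi_p\le W$.

By a union bound, the coin is bounded with probability at least $1-\gamma$. Given the other variables, the lead of $p$ is $\xi_p-a$ for some fixed $a$, and $\Pr[\xi_p>a+4]\ge e^{-\gamma}\Pr[\xi_p>a]$. Almost surely exactly one vector has a positive lead. Summing over $p$, some lead exceeds $4$ with probability at least $e^{-\gamma}\ge1-\gamma$.
\end{proof}

\subsection{Clearing the Market}

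Fix $p\in\cP$. We run partial allocation with $K_p$, $R$ and $h_i$ as above, and with the penalty $\Psi(U)=\sum_{j=0}^m\psi_j(U_j)$. The function $\psi_j$ is zero up to $b_j+\gamma D_j$, is infinite from $b_j+2\gamma D_j$ on, and in between has derivative
\[
\psi_j'(u)=\frac{\gamma D_j}{b_j+2\gamma D_j-u}-1 .
\]
Thus $1/(1+\psi_j')$ is Lipschitz with constant $1/(\gamma D_j)$ wherever $\psi_j$ is finite. We complete the bundle of each agent $i\in S$ with the uniform lottery:
\[
y_i=f_iz_i+(1-f_i|z_i|)\,c\ \in M_p .
\]
Then $h_i(y_i)=h_i(f_iz_i)$. Let $\lambda_i=1-h_i(y_i)\ge0$ be the loss of agent $i$.

\begin{lemma}\label{lem:clear}
Suppose that $n\ge E$, $|S|=n-1$ and $\varphi_p(S)\le W$. Then:
\begin{enumerate}[a.]
\item $\sum_i\lambda_i\le3W/\gamma$, and each $\lambda_i$ is at most $2W/(\gamma\Cm)$.
\item $\sum_iy_i\le(1+4\gamma)C$ and $\sum_ip\cdot y_i\ge p\cdot C-7\gamma n$.
\item If $\Cm\ge16/\gamma^2$, then $v_i\cdot y_l\le v_i\cdot y_i+2\gamma$ for all $i,l\in S$.
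\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(z_i^\circ)$ attain $\varphi_p(S)$. We have $\pi_j>0$ only if $U_j>b_j+\gamma D_j$. Summing the second inequality of Lemma~\ref{lem:pa}b gives
\[
\pi\cdot(b+\gamma D)\le\sum_i\kappa(z_i)\le W+\sum_i\kappa(z_i^\circ)\le W+\pi\cdot b .
\]
So $\pi\cdot D\le W/\gamma$. The first inequality of Lemma~\ref{lem:pa}b gives $\lambda_i\le1-h_i(z)+\kappa(z)$ whenever $z\in K_p$ and $h_i(z)\ge0$. With $z=z_i^\circ$ we get $\sum_i\lambda_i\le W+\pi\cdot b\le3W/\gamma$. With $z$ the best lottery of $i$ in $M_p$, we get $\lambda_i\le2\pi_0+\max_{j\ge1}\pi_j\le2\pi\cdot D/\Cm$.

(b) Since $f_i|z_i|\ge1-\lambda_i$, the total weight placed on the uniform lottery is at most $3W/\gamma\le\gamma n$. Also $U\le b+2\gamma D$. Hence $\sum_iy_i\le(1+3\gamma)C+\gamma nc=(1+4\gamma)C$. Using $\gamma n\ge1$,
\[
\sum_ip\cdot y_i\ge\sum_if_i|z_i|-U_0\ge(n-1-\gamma n)-(n-p\cdot C+5\gamma n)\ge p\cdot C-7\gamma n .
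\]

(c) Write $r=R(z_l)$ and $\pi'=\nabla\Psi(U-r)\le\pi$. The Lipschitz property gives $\pi_j-\pi'_j\le(1+\pi_j)^2r_j/(\gamma D_j)$. We have $|r|\le3$, and Lemma~\ref{lem:pa}b with $z=0$ gives $\kappa(z_l)\le1$. Therefore
\[
(\pi-\pi')\cdot r\le\frac{(|r|+\kappa(z_l))^2}{\gamma\Cm}\le\gamma .
\]
By Lemma~\ref{lem:pa}a and convexity, $f_l\le e^{-\pi'\cdot r}\le e^{\gamma-\kappa(z_l)}$. If $h_i(z_l)<0$, there is no envy. Otherwise Lemma~\ref{lem:pa}b gives $h_i(y_l)\le e^\gamma h_i(y_i)$, so $v_i\cdot(y_l-y_i)\le(e^\gamma-1)G_i\le2\gamma$.
\end{proof}

\textbf{The Mechanism.}
If $n<E$ or the coin is not bounded, every agent gets $c$ and all prices are zero. Otherwise, a pair $\{i,k\}$ \emph{trades} if some $p\in\cP$ has lead greater than $2$ on $N-i-k$. In that case, let $y_i^{-k}$ be the lottery that $i$ receives above, at this $p$ and with $S=N-k$. With $\theta=1/(1+4\gamma)$, the allocation is
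\begin{equation}\label{eq:mech}
x_i=c+\frac\theta n\sum_{k:\ \{i,k\}\text{ trades}}\big(y_i^{-k}-y_k^{-i}\big).
\end{equation}
The output prices are a minimizer of $\varphi_p(N)-\xi_p$. The mechanism is specified by $O(n^2|\cP|)$ linear programs and $O(n^2)$ convex programs.

\medskip
\textbf{Proof of Theorem~\ref{thm:main}.}
Since $n/m\ge\Cm$, we can choose $B(\eps)=O(\eps^{-4}\log\frac1\eps)$ so that $\Cm\ge B(\eps)$ implies both $\Cm\ge16/\gamma^2$ and $E\le\gamma n$. If $n<E$, the theorem is then trivial. So assume that $n\ge E$. Part 1 is also trivial for an unbounded coin, so assume that the coin is bounded.

\emph{Feasibility.} The entries of each $x_i$ sum to $1$. Also $\sum_ix_i=C$, since the two terms of each pair cancel. If a pair trades at $p$, then $p$ has a positive lead on $N$. Hence all trading pairs use the same $p$, and by Lemma~\ref{lem:coin} we may apply Lemma~\ref{lem:clear} to every set $N-i$. Part (b) shows that
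\[
r_i=c-\frac\theta n\sum_ky_k^{-i}\ge0,\qquad\text{and so}\qquad x_i=r_i+\frac\theta n\sum_ky_i^{-k}\ge0,
\]
where the sums run over the trading partners of $i$.

\emph{Truthfulness.} The report of $i$ does not affect whether $\{i,k\}$ trades, the prices at which it trades, or the lottery $y_k^{-i}$. For every lottery $y$ we have $v_i\cdot y=v_i\cdot c+G_ih_i(y)$. So by Lemma~\ref{lem:pa}c, the true report maximizes $v_i\cdot y_i^{-k}$ for each $k$. The same lemma, with $k$ replacing $i$, gives $v_i\cdot y_k^{-i}\le v_i\cdot y_i^{-k}$. Hence $v_i\cdot x_i\ge v_i\cdot c$. This proves part 1.

\emph{Equilibrium conditions.} Assume now that some $p$ has lead greater than $4$ on $N$. Together with boundedness, this has probability at least $1-2\gamma\ge1-\eps$. Every pair then trades at $p$. By \eqref{eq:mech} and Lemma~\ref{lem:clear}b, every agent has
\[
p\cdot x_i\le p\cdot c+\theta(1+\gamma)-\theta(p\cdot c-7\gamma)\le1+11\gamma=1+\eps .
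\]
Let $\lambda_i^{-k}$ be the loss of $i$ in $N-k$, and let $\bar\lambda_i=\frac1n\sum_{k\ne i}\lambda_i^{-k}$. By Lemma~\ref{lem:clear}a, $\sum_i\bar\lambda_i\le3W/\gamma$. So all but $E$ agents have $\bar\lambda_i\le\gamma$. If $\Cm\ge E$, the second bound in Lemma~\ref{lem:clear}a shows that all agents do. Moreover,
\[
v_i\cdot y_i^{-k}\ge(1-\lambda_i^{-k})(v_i\cdot c+G_i)\ge(1-\lambda_i^{-k})(1-\gamma)\OPT_i(p).
\]
Hence an agent with $\bar\lambda_i\le\gamma$ has
\begin{equation}\label{eq:served}
v_i\cdot x_i\ge\theta\Big(1-\frac1n-\gamma\Big)(1-\gamma)\OPT_i(p)\ge(1-7\gamma)\OPT_i(p).
\end{equation}
This proves part 2a.

\emph{Envy.} Let $\Cm\ge B(\eps)$, and consider $v_i\cdot(x_l-x_i)$. The vector $r_l$ contributes at most $|r_l|=1-\theta\frac{n-1}n\le5\gamma$. The term with $y_l^{-i}$ contributes at most $1/n\le\gamma$. By Lemma~\ref{lem:clear}c, the differences $y_l^{-k}-y_i^{-k}$ for $k\ne i,l$ contribute at most $2\gamma$ in total. So the envy is at most $8\gamma\le\eps$.

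\emph{Efficiency.} Suppose that an allocation $x'$ improves every agent by more than $\eps=11\gamma$. Mixing $x_i'$ with an item of price zero shows that $v_i\cdot x'_i\le\max(1,p\cdot x'_i)\OPT_i(p)$. An agent who satisfies \eqref{eq:served} has $v_i\cdot x_i'>\OPT_i(p)+4\gamma$, and therefore $p\cdot x_i'>1+4\gamma$. There are at least $n-E\ge(1-\gamma)n$ such agents. So $p\cdot C>(1-\gamma)(1+4\gamma)n>n$, which contradicts admissibility. \qed

\section{Impossibility without a Public Coin}

We now show that the coin is necessary, even when every capacity is proportional to $n$.

\begin{theorem}\label{thm:neg}
There is a constant $\eps_0>0$ such that the following holds for every sufficiently large multiple $n$ of $10$. In the market with three items of capacities $n/10$, $n/10$ and $4n/5$, no $\frac1{100}$-truthful mechanism is $\eps_0$-envy-free and $\eps_0$-Pareto-efficient at every profile.
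\end{theorem}

We first show that approximate fairness and efficiency force an allocation close to a market equilibrium. We then reach one profile along two paths, which force two different equilibria.

\subsection{Characterizing the Allocations}

An agent of \emph{type} $s\in[\frac14,1]$ has values $(1-s,\,0,\,1)$. Let $\alpha_i$ and $\beta_i$ be the shares of agent $i$ in items $1$ and $2$. Her utility is $1-d_i$, where $d_i=s_i\alpha_i+\beta_i$ is her \emph{cost}.

Fix a small constant $\delta>0$, let $\eps_0=\delta^5$, and let $n\ge\delta^{-2}$. The constants in $O(\cdot)$ below are absolute. Our profiles have $\lceil\delta^2n\rceil$ \emph{probes} of each type in $[\frac14,1]$ that is a multiple of $\delta$. This makes $O(\delta)n$ probes. The other agents, called \emph{main}, have types in $[\frac13,\frac34]$. Let $F(s)$ be the fraction of all agents with type at most $s$.

\begin{lemma}\label{lem:pin}
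For every $\eps_0$-envy-free and $\eps_0$-Pareto-efficient allocation at such a profile, there is $\sigma\in[\frac13-\delta,\frac34+\delta]$ such that
\begin{enumerate}[a.]
\item $d_i=\min(1,s_i/\sigma)\cdot\frac{1+\sigma}{10}\pm O(\delta)$ for every agent $i$;
\item $F(\sigma-\delta)-O(\delta)\le\frac\sigma{1+\sigma}\le F(\sigma+\delta)+O(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging the envy constraints of $i$ gives $d_i\le(1+s_i)/10+\eps_0\le s_i$. Some agent $k$ has $d_k\ge1/10$, and $d_k\le\alpha_i+\beta_i+\eps_0\le4d_i+\eps_0$. So $e_i=d_i-2\eps_0$ is positive for all $i$.

We try to give every agent cost $e_i$. In increasing order of type, give each agent $e_i/s_i$ of item $1$ until it runs out. It does run out, since $\sum_ie_i/s_i\ge n/5-8\eps_0n$. Let $\sigma$ be the type of the agent at whom this happens. Bring the cost of this agent and of all later ones to $e_i$ using item $2$. Each agent now holds at most $e_i/s_i\le1$ in total. If this used at least $n/10$ of item $2$, we could scale the shares of item $2$ down and fill up with item $3$. That would improve everyone by at least $2\eps_0$. So it uses less. Weighting item $1$ by $\sigma$ and item $2$ by $1$, we get
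\[
\sum_ie_i\max(1,\sigma/s_i)<\frac{(\sigma+1)n}{10}=\sum_i(\sigma\alpha_i+\beta_i).
\]
Since $\max(1,\sigma/s_i)\le4$ and $s_i\le1$, this yields
\[
\sum_{s_i>\sigma}(s_i-\sigma)\alpha_i+\sum_{s_i<\sigma}(\sigma-s_i)\beta_i\le8\eps_0n .
\]
So the agents of type at least $\sigma+\delta$ hold at most $8\delta^4n$ of item $1$, and those of type at most $\sigma-\delta$ hold at most $8\delta^4n$ of item $2$. The probes are too few to hold the rest of either item. Hence $\sigma\in[\frac13-\delta,\frac34+\delta]$.

By averaging within a group of probes, there is a probe $k$ of type in $[\sigma-2\delta,\sigma-\delta]$ with $\beta_k\le8\delta^2$. Likewise there is a probe $l$ of type in $[\sigma+\delta,\sigma+2\delta]$ with $\alpha_l\le8\delta^2$. Put $T=\beta_l$. The envy constraints between $k$ and $l$ give $\sigma\alpha_k=T\pm O(\delta)$. For any agent $i$, the constraint of $l$ toward $i$ gives $\sigma\alpha_i+\beta_i\ge T-O(\delta)$. The constraints of $i$ toward $k$ and $l$ give the second inequality in
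\[
\min(1,s_i/\sigma)(\sigma\alpha_i+\beta_i)\le d_i\le\min(1,s_i/\sigma)\,T+O(\delta).
\]
Therefore $\sigma\alpha_i+\beta_i=T\pm O(\delta)$ for all $i$. Averaging gives $T=(1+\sigma)/10\pm O(\delta)$, and (a) follows.

Each agent holds at most $T/\sigma+O(\delta)$ of item $1$, and at most $T+O(\delta)$ of item $2$. So
\[
F(\sigma+\delta)\,\frac T\sigma\ge\frac1{10}-O(\delta)\qquad\text{and}\qquad\big(1-F(\sigma-\delta)\big)\,T\ge\frac1{10}-O(\delta).
\]
These inequalities give (b).
\end{proof}

\subsection{Forcing a Jump}

\textbf{Proof of Theorem~\ref{thm:neg}.}
Suppose that such a mechanism exists. For each profile, fix a value $\sigma$ from Lemma~\ref{lem:pin}. A \emph{step} changes the type of one agent, the mover, by at most $\delta$. Applying approximate truthfulness in both directions shows that a step changes the mover's cost by at most $\frac1{100}+\delta$.

Let $L$ be one third of the main agents, rounded down, and let $H$ be the remaining main agents. In the \emph{central profile}, $L$ has type $\frac13$ and $H$ has type $\frac34$.

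\emph{First path.} Keep $L$ at $\frac13$, and raise $H$ from $\frac25$ to $\frac34$ in steps. Move the agents in turn, so that their types always differ by at most $\delta$. Let $s$ be the mover's type. Lemma~\ref{lem:pin}b gives $F(\sigma-\delta)\le\frac12+O(\delta)$, so $\sigma\le s+O(\delta)$. Her cost is therefore $\frac{1+\sigma}{10}\pm O(\delta)$.

If $\sigma>\frac13+\delta$, then $F(\sigma-\delta)\ge\frac13-O(\delta)$, and Lemma~\ref{lem:pin}b gives $\sigma\ge\frac12-O(\delta)$. So every profile on the path has either $\sigma=\frac13\pm\delta$ or $\sigma\ge\frac12-O(\delta)$. The first case holds at the start, where $\sigma\le\frac25+O(\delta)$. A step into the second case would change the mover's cost by at least $\frac1{60}-O(\delta)$. This is impossible for small $\delta$. Hence $\sigma=\frac13\pm\delta$ at the central profile.

\emph{Second path.} Keep $H$ at $\frac34$, and lower $L$ from $\frac35$ to $\frac13$ in the same way. Lemma~\ref{lem:pin}b gives $F(\sigma+\delta)\ge\frac15$, so $\sigma\ge s-O(\delta)$ for the mover's type $s$. Her cost is therefore $\frac s{10}(1+\frac1\sigma)\pm O(\delta)$.

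If $\sigma<\frac34-\delta$, then $F(\sigma+\delta)\le\frac13+O(\delta)$, and so $\sigma\le\frac12+O(\delta)$. So every profile on the path has either $\sigma=\frac34\pm\delta$ or $\sigma\le\frac12+O(\delta)$. The first case holds at the start, where $\sigma\ge\frac35-O(\delta)$. A step into the second case would change the mover's cost by at least $\frac s{15}-O(\delta)\ge\frac1{45}-O(\delta)$, which is again impossible. Hence $\sigma=\frac34\pm\delta$ at the central profile, a contradiction. \qed

\appendix
\section*{APPENDIX}
\section{The Number of Exceptional Agents}\label{app:lb}

The next theorem applies even if truthfulness is required only in expectation over the coin. A mechanism as in Theorem~\ref{thm:main}, with $\eps=\eps_1/2$, leaves at most $E+\eps_1n/2$ agents unserved in expectation. So the theorem shows that $E=\Omega(m)$ is necessary.

\begin{theorem}\label{thm:lb}
There is a constant $\eps_1>0$ such that, for every $k\ge1$, some market with $n=3k$ and $m=2k+1$ has the following property. Let a randomized mechanism output an allocation and admissible prices, and be truthful in expectation. Then at some profile the expected number of agents who are not $\eps_1$-served is at least $\eps_1n$.
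\end{theorem}

\begin{proof}
The market has $k$ blocks and one further item of capacity $k$. Each block has two items $g$ and $a$ of capacity $1$, and three agents. Agent $i$ of the block has value $1$ for $g$, value $t_i$ for $a$, and value $0$ for everything else. We take $t_1=\frac25$, $t_2\in\{0,\frac14\}$ and $t_3=0$.

At admissible prices some item is free. So $\OPT_i(p)$ is the maximum of $x_{ig}+t_ix_{ia}$ over nonnegative shares with $x_{ig}+x_{ia}\le1$ and $p_gx_{ig}+p_ax_{ia}\le1$. This is continuous in $(p_g,p_a)$.

Suppose that the theorem fails. Then there is a sequence of values of $k$ and of mechanisms, with $\eps\to0$, in which fewer than $\eps n$ agents are not $\eps$-served in expectation, at every profile. Draw $t_2$ uniformly and independently in each block, run the mechanism, and observe a uniformly random block. Admissibility gives $\mathbb E[p_g+p_a]\le3$. So along a subsequence, the value $t_2$, the two prices and the six shares of this block converge jointly in distribution.

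In the limit, almost surely, all three agents hold optimal solutions of the program above. Then $p_g>1$, since otherwise each would take all of $g$. So each agent spends exactly $1$, and $p_g+p_a\ge3$. The bound on the expectation persists in the limit. Hence $p_g+p_a=3$ almost surely, and each of the two items is sold out within the block if its price is positive.

Let $\tau=p_a/p_g$. An agent who spends her budget has utility $1/p_g+(t_i-\tau)x_{ia}$. If $\tau>t_2$, only agent $1$ can buy $a$, so she holds all of it. Then $p_a=1$ and $p_g=2$, and she would prefer half of $g$. So $\tau\le t_2$.

If $t_2=0$, then $p_a=0$ and $p_g=3$, so $x_{2g}=\frac13$.

If $t_2=\frac14$, an agent with $t_i>\tau$ buys $(p_g-1)/(p_g-p_a)>\frac12$ of $a$. Two agents cannot both do so. Hence $\tau=\frac14$, $p_g=\frac{12}5$ and $p_a=\frac35$. Then $x_{1g}=\frac29$ and $x_{3g}=\frac5{12}$, so $x_{2g}=\frac{13}{36}$.

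Truthfulness for the agents with $t_2=0$ gives $\mathbb E[x_{2g}\mid t_2=0]\ge\mathbb E[x_{2g}\mid t_2=\frac14]$ along the sequence. In the limit this says $\frac13\ge\frac{13}{36}$, which is false.
\end{proof}

\end{document}
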